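\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\pr}[1]{\left(#1\right)}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\D}[2]{\mathbb{D}\!\left(#1\,\middle\|\,#2\right)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of covert and secret key expansion over quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tahmasbi and Bloch showed that two parties can expand a secret key over a quantum channel without being detected, both when the channel is known and when it is an unknown collective attack. We give a short, self-contained proof of both theorems. In each protocol, the key is the row of a secret cell in a public random table, so that secrecy and covertness are controlled by a single relative entropy. The decoding test looks only at the positions of the non-innocent symbols, so that a rough estimate of the channel is enough to decode. The proof needs no likelihood encoder, no representation theory, no net of channels, and no conversion from trace distance to relative entropy. It also removes one of the three spectral hypotheses of the theorem for unknown channels.
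\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A key generation protocol is secret if an adversary learns nothing about the key, and covert if the adversary cannot tell that the protocol is running. Covertness is expensive: over $T$ uses of a noisy channel, it typically allows only $O(\sqrt T)$ non-innocent symbols, for classical~\cite{Bash2013,Wang2016a,Bloch2016} and for classical-quantum (cq) channels~\cite{Wang2016b,Bullock}. Agreeing secretly on the positions of these symbols costs more key than they produce~\cite{Arrazola2016}. Tahmasbi and Bloch~\cite{TB} showed that this agreement is unnecessary and that covert key expansion is possible. Their result consists of one theorem for known channels and one for unknown collective attacks (see also~\cite{TB2019,TB2020}).

The proofs in~\cite{TB} are long. For known channels, they combine an earlier covert coding theorem, a likelihood encoder~\cite{Song2016}, resolvability in trace distance, and third-order expansions of error exponents. For unknown channels, they add a net of channels, a universal decoder based on Schur--Weyl duality~\cite{Hayashi2009}, and a perturbation analysis of the complementary channel. Later treatments of classical covert key generation~\cite{TBactive,Zhang2025} keep the reduction to an auxiliary channel coding problem. The closest later quantum result is that of Kimelfeld, Bash, and Pereg~\cite{Kimelfeld2025}, who determine the covert secrecy capacity of a known cq-channel without public discussion. Their proof builds on the covert coding results of~\cite{Bullock}, and measures secrecy in trace distance.

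Our contribution is one short argument for both theorems of~\cite{TB}. It rests on three observations. First, if the random codebook is part of the adversary's view, then the secrecy and covertness metrics add up \emph{exactly} to the cost of independent sparse signaling plus one leakage term. The codebook need not be fixed in advance for all channels, and no net is required. Second, a codeword can be tested on its own support. An error in the channel estimate then accumulates over the few non-innocent positions rather than over $T$ positions, so a small constant accuracy suffices, and compactness provides it. Third, in reverse reconciliation the receiver's whole sequence is already almost independent of the adversary's state, and a variance computation bounds the leakage.

Several ingredients are borrowed. Public tables come from position-based coding and convex splitting~\cite{Anshu2017,Anshu2019}, as applied to private communication in~\cite{Wilde2017} and to universal coding in~\cite{Watanabe2026}. Hiding an observation among independent samples is the key distillation method of Khatri, Kaur, Guha, and Wilde~\cite{Khatri2019}. The exponential leakage bound follows Hayashi~\cite{Hayashi2015} and Cheng \emph{et al.}~\cite{Cheng2025}. It uses a weak form of their trace inequality, which we prove directly in place of the layer-cake arguments of~\cite{Cheng2025,Gour2026}. Decoding with operators that dominate the unknown states is the principle of~\cite{Hayashi2009}, and tomography at secret pulse positions is from~\cite{TB}. Beyond textbook facts, we quote only three standard inequalities for a pair of matrices, and no coding theorem.

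We proceed in three steps. Section~\ref{sec:framework} recalls the model, Section~\ref{sec:known} treats known channels, and Section~\ref{sec:unknown} treats unknown channels. Complete proofs are in the appendices. The simplification has two costs, neither of which affects the theorems. The tables sent over the public channel are exponentially long, which the model of~\cite{TB} allows, and compactness gives no explicit speed of convergence.

\section{Notation}
\label{sec:notation}

Hilbert spaces are finite-dimensional, logarithms are natural, and key lengths are in nats. We identify a probability mass function (PMF) with a diagonal state. The symbol $\|\cdot\|$ denotes the operator norm, or the maximum of the norms of the components of a tuple. We write $\{A\succeq0\}$ for the projection onto the non-negative eigenspaces of a Hermitian $A$. For a pair of states $\rho_0,\rho_1$, we set $\rho_t\eqdef(1-t)\rho_0+t\rho_1$ for $t\in[0,1]$, and $\rho_{\mathbf x}\eqdef\rho_{x_1}\otimes\cdots\otimes\rho_{x_n}$ for $\mathbf x\in\{0,1\}^n$. We use
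\begin{align}
\D{\rho}{\sigma}\eqdef\tr\rho(\log\rho-\log\sigma),\qquad
\chi_2(\rho\|\sigma)\eqdef\tr\rho^2\sigma^{-1}-1=\tr(\rho-\sigma)^2\sigma^{-1},
\end{align}
both of which are infinite unless the support of $\sigma$ contains that of $\rho$. For operators $A_0,A_1\succeq0$ and states $\rho$ and $\sigma\succ0$, we define
\begin{align}
F_s(A_1\|A_0)\eqdef\frac{1-\tr A_1^{1-s}A_0^s}{s}\quad(0<s<1),\qquad
G_s(\rho\|\sigma)\eqdef\frac{\tr\rho^{1+s}\sigma^{-s}-1}{s}\quad(0<s\leq1).
\end{align}
Let $\rho$ and $\sigma$ have eigenpairs $(p_i,e_i)$ and $(q_j,f_j)$, and let $\xi$ equal $p_i/q_j\in\,]0,\infty]$ with probability $p_i|\langle e_i|f_j\rangle|^2$. Then $F_s$, $\mathbb D$, and $G_s$ are the means of $(1-\xi^{-s})/s$, $\log\xi$, and $(\xi^s-1)/s$. Consequently,
\begin{align}
\label{eq:monotone}
F_s(\rho\|\sigma)\uparrow\D{\rho}{\sigma}\ \text{ and }\ G_s(\rho\|\sigma)\downarrow\D{\rho}{\sigma}\ \text{ as }s\downarrow0,
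\qquad 0\leq\mathbb D\leq G_s\leq G_1=\chi_2 .
\end{align}

\section{Framework for covert and secret key generation}
\label{sec:framework}

We use the model of~\cite{TB}. In each of $T$ channel uses, Alice chooses $x\in\{0,1\}$, where $0$ is the innocent symbol, and Bob and Eve receive the two parts of a state $\rho_x^{BE}$. Alice and Bob have local randomness and a uniform shared secret key. After each use, Bob may measure the systems that he holds and send an authenticated public message, on which Alice's later inputs may depend. The message alphabets are fixed by the protocol, and their size is unrestricted. At the end, Alice and Bob hold binary strings $S^X$ and $S^Y$ of a fixed length, and they select prefixes $K^X$ and $K^Y$ as keys.

Let $W$ be the public communication and $\mathbf E$ be Eve's systems. An $(\epsilon,\delta,\mu)$-protocol satisfies
\begin{align}
P_e&\eqdef\mathbb P(K^X\neq K^Y)\leq\epsilon,\\
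S&\eqdef\D{\rho^{\mathbf EWS^X}}{\rho^{\mathbf EW}\otimes\rho_\unif^{S^X}}\leq\delta,\\
C&\eqdef\D{\rho^{\mathbf EW}}{(\rho_0^E)^{\otimes T}\otimes\rho_\unif^W}\leq\mu .
\end{align}
Expanding the logarithm of a tensor product gives, for any bipartite state,
\begin{align}
\label{eq:chain}
\D{\rho^{12}}{\sigma^1\otimes\sigma^2}=\D{\rho^1}{\sigma^1}+\D{\rho^{12}}{\rho^1\otimes\sigma^2}.
\end{align}
We can therefore bound secrecy and covertness together, through
\begin{align}
\label{eq:sum}
S+C=\D{\rho^{\mathbf EWS^X}}{(\rho_0^E)^{\otimes T}\otimes\rho_\unif^W\otimes\rho_\unif^{S^X}}.
\end{align}
Throughout, we abbreviate
\begin{align}
D^B\eqdef\D{\rho_1^B}{\rho_0^B},\quad D^E\eqdef\D{\rho_1^E}{\rho_0^E},\quad
G_s^E\eqdef G_s(\rho_1^E\|\rho_0^E),\quad \chi_E\eqdef\chi_2(\rho_1^E\|\rho_0^E).
\end{align}

\section{Covert and secret key generation over a known channel}
\label{sec:known}

When the channel is known, the key length is fixed and $S^X=K^X$. A throughput $\Theta$ is achievable if there are $(\epsilon_T,\delta_T,\mu_T)$-protocols that generate a key of length $\ell_T=\omega(\log T)$ and consume one of length $r_T$, with
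\begin{align}
\epsilon_T,\delta_T,\mu_T\to0\qquad\text{and}\qquad\lim_{T\to\infty}\frac{\ell_T-r_T}{\sqrt{T\mu_T}}\geq\Theta .
\end{align}
The capacity $C_{\mathrm{qck}}$ is the supremum of the achievable throughputs.

\begin{theorem}[{\cite[Theorem 1]{TB}}]
\label{th:known}
Let $\{\ket y\}$ be an orthonormal basis of $\calH^B$ and let $\widetilde\rho_x^{BE}\eqdef\sum_y(\ket y\bra y\otimes I)\rho_x^{BE}(\ket y\bra y\otimes I)$, so that $\widetilde\rho_x^E=\rho_x^E$. If $0<\chi_E<\infty$, then
\begin{align}
\label{eq:forward}
C_{\mathrm{qck}}\geq\sqrt{\frac2{\chi_E}}\pr{\D{\widetilde\rho_1^B}{\widetilde\rho_0^B}-D^E}.
\end{align}
If in addition $\widetilde\rho_0^{BE}=\widetilde\rho_0^B\otimes\widetilde\rho_0^E$, then
\begin{align}
\label{eq:reverse}
C_{\mathrm{qck}}\geq\sqrt{\frac2{\chi_E}}\pr{\D{\widetilde\rho_1^{BE}}{\widetilde\rho_0^{BE}}-D^E-\D{\widetilde\rho_1^{BE}}{\widetilde\rho_1^B\otimes\widetilde\rho_1^E}}
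=\sqrt{\frac2{\chi_E}}\,\D{\widetilde\rho_1^B}{\widetilde\rho_0^B}.
\end{align}
\end{theorem}

The equality in~\eqref{eq:reverse} is stated in~\cite{TB} when $\widetilde\rho_1^{BE}$ is also a product state, but it holds without that assumption. The proof is in Appendix~\ref{app:known}, and both bounds come from the same table. For~\eqref{eq:forward}, Alice picks a random cell and transmits its content. For~\eqref{eq:reverse}, Bob writes what he measured in a random cell, fills the other cells with independent samples, and publishes the table. In both cases the row is the key, and the choice of column hides the row from Eve.

\section{Covert and secret key generation over an unknown channel}
\label{sec:unknown}

Alice's symbols are now two known states $\rho_0^{\widetilde A}$ and $\rho_1^{\widetilde A}$. In every use, Eve applies the same unknown channel $\calE_{\widetilde A\to B}$ and keeps the output of its complement. Thus $\rho_x^{BE}=U\rho_x^{\widetilde A}U^\dagger$ for an unknown isometry $U$ from $\calH^{\widetilde A}$ to $\calH^B\otimes\calH^E$. As in~\cite{TB}, Alice may also send other states in order to estimate the channel.

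\begin{theorem}[{\cite[Theorem 2]{TB}}, with weaker hypotheses]
\label{th:unknown}
Fix $\widetilde\lambda^B,\widetilde\lambda^E,\zeta\in\,]0,1]$ and a sequence
\begin{align}
\label{eq:alpha}
\alpha_T\in\omega\pr{\frac{\log^3T}{T}}\cap o\pr{\frac1{\sqrt T}}.
\end{align}
There exist $\epsilon_T\to0$ and a sequence of protocols, both independent of the channel, with the following properties. The protocols consume a key of length $o(\alpha_TT)$. For every channel with $\lambda_{\min}(\rho_0^E)\geq\widetilde\lambda^E$, they are $(\epsilon_T,\epsilon_T,\mu_T)$-protocols with
\begin{align}
\label{eq:mu}
\mu_T\leq(1+\epsilon_T)\frac{\alpha_T^2\chi_ET}{2}.
\end{align}
If also $\lambda_{\min}(\rho_0^B)\geq\widetilde\lambda^B$, then with probability at least $1-\epsilon_T$ the length of the key is at least
\begin{align}
\label{eq:length}
(1-\zeta)(D^B-D^E)\alpha_TT .
\end{align}
The consumed key can be reduced to $O(\log^3T)$ if~\eqref{eq:length} is replaced by
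\begin{align}
\label{eq:length-additive}
(D^B-D^E-\epsilon_T)\alpha_TT .
\end{align}
\end{theorem}

The statement in~\cite{TB} requires $\alpha_T=\omega((\log T/T)^{2/3})$ and, for~\eqref{eq:length}, a lower bound on the least eigenvalue of the process matrix of $\calE$. Neither is needed here. The proof, in Appendix~\ref{app:unknown}, first establishes~\eqref{eq:length-additive}; the proof in~\cite{TB} also ends with an additive loss. This bound implies~\eqref{eq:length} as soon as $D^B-D^E\geq\epsilon_T/\zeta$. To obtain~\eqref{eq:length} uniformly as the gap tends to zero, we add $o(\alpha_TT)$ shared bits to the output, which leaves the net gain unchanged.

\appendix

\section{Proof of Theorem~\ref{th:known}}
\label{app:known}

\subsection{Preliminaries}

We use three standard inequalities. For $A_0,A_1\succeq0$, with inverses taken on the support,
\begin{align}
\tr A_1(I-\Pi)+\tr A_0\Pi&\leq\tr A_1^{1-s}A_0^s
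&&\text{if }\Pi=\{A_1-A_0\succeq0\},\ 0<s<1,\label{eq:chernoff}\\
I-(A_0+A_1)^{-\frac12}A_1(A_0+A_1)^{-\frac12}&\preceq2(I-A_1)+4A_0
&&\text{if }A_1\preceq I,\label{eq:hn}\\
\tr\big(A_1^{\frac12}A_0A_1^{\frac12}\big)^r&\leq\tr A_1^rA_0^r
&&\text{if }r\geq1.\label{eq:lt}
\end{align}
They are due to Audenaert \emph{et al.}~\cite{Audenaert2007}, Hayashi and Nagaoka~\cite{HN2003}, and Lieb and Thirring~\cite{LT1976}, respectively. The next lemma collects the estimates that we need for sparse inputs. Its first part is a non-asymptotic form of the expansion used in~\cite{Wang2016b,Bullock}.

\begin{lemma}
\label{lm:sparse}
Let $\rho_0^E\succ0$, $0<\alpha<1$, $0<s\leq1$, and $X\sim\mathrm{Bernoulli}(\alpha)$. Then
\begin{align}
\D{\rho_\alpha^E}{\rho_0^E}\leq\frac{\alpha^2\chi_E}{2(1-\alpha)},\qquad
\E\,G_s(\rho_X^E\|\rho_\alpha^E)\leq\alpha\pr{G_s^E+\alpha\chi_E}.
\end{align}
\end{lemma}
\begin{proof}
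Drop the superscript $E$ and let $\Delta\eqdef\rho_1-\rho_0$. Since $\rho_t\succeq(1-t)\rho_0$, we have $\tr\Delta^2\rho_t^{-1}\leq\chi_E/(1-t)$ for $t<1$. The function $f(t)\eqdef\D{\rho_t}{\rho_0}$ has derivative $\tr\Delta(\log\rho_t-\log\rho_0)$, so $f(0)=f'(0)=0$. With $R_u\eqdef(\rho_t+uI)^{-1}$, the Cauchy--Schwarz inequality gives
\begin{align}
f''(t)=\int_0^\infty\tr\Delta R_u\Delta R_u\,du\leq\int_0^\infty\tr\Delta^2R_u^2\,du=\tr\Delta^2\rho_t^{-1}\leq\frac{\chi_E}{1-t},
\end{align}
and the first bound follows.

For the second, \eqref{eq:monotone} gives $(1-\alpha)G_s(\rho_0\|\rho_\alpha)\leq(1-\alpha)\alpha^2\tr\Delta^2\rho_\alpha^{-1}\leq\alpha^2\chi_E$. In the same way, $g(t)\eqdef G_s(\rho_1\|\rho_t)$ satisfies $0\leq g(t)\leq(1-t)\chi_E$. Since $z^{-s}$ is operator convex, $g$ is convex, so $g(\alpha)\leq\max(g(0),g(t))$ for $\alpha<t<1$. Letting $t\to1$ gives $g(\alpha)\leq g(0)=G_s^E$.
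\end{proof}

\subsection{One-shot results}

\begin{definition}
\label{def:table}
Let $V$ be a random variable on a finite set, and let $v\mapsto\sigma_v$ be a cq-channel with $\overline\sigma\eqdef\E\sigma_V\succ0$. In a \emph{table experiment}, $W=(V_{kj})$ is an $M\times L$ table of independent copies of $V$, the cell $(K,J)$ is uniform and independent of $W$, and Eve's state given $(W,K,J)$ is $\sigma_{V_{KJ}}$. The \emph{leakage} is
\begin{align}
\Lambda\eqdef\E\,\D{\widehat\sigma}{\overline\sigma},\qquad\text{where }\widehat\sigma\eqdef\frac1L\sum_{j=1}^L\sigma_{V_{1j}}.
\end{align}
\end{definition}

Given $(W,K)$, Eve's state is the average over row $K$, which has the law of $\widehat\sigma$. Since $\E\widehat\sigma=\overline\sigma$, every state $\sigma'\succ0$ satisfies
\begin{align}
\label{eq:split}
\D{\rho^{\mathbf EWK}}{\sigma'\otimes\rho^W\otimes\rho_\unif^K}=\E\,\D{\widehat\sigma}{\sigma'}=\D{\overline\sigma}{\sigma'}+\Lambda .
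\end{align}

\begin{lemma}
\label{lm:leakage}
For $0<s\leq1$,
\begin{align}
\label{eq:leakage}
\Lambda\leq\frac1L\pr{\E\tr\sigma_V^2\overline\sigma^{-1}-1}\qquad\text{and}\qquad
\Lambda\leq\frac1{sL^s}\,\E\tr\sigma_V^{1+s}\overline\sigma^{-s}.
\end{align}
\end{lemma}
\begin{proof}
We have $\Lambda\leq\E\tr(\widehat\sigma-\overline\sigma)^2\overline\sigma^{-1}$ by~\eqref{eq:monotone}. The terms $\sigma_{V_{1j}}-\overline\sigma$ are independent and centered, so the cross terms vanish, which gives the first bound. Next, the mean of $\widehat\sigma+\overline\sigma/L$ given $V_{11}$ is $\overline\sigma+\sigma_{V_{11}}/L$. Hence
\begin{align}
\Lambda\stackrel{(a)}{\leq}\E\tr\sigma_{V_{11}}\big(\log(\widehat\sigma+\overline\sigma/L)-\log\overline\sigma\big)
\stackrel{(b)}{\leq}\E\tr\sigma_V\big(\log(\overline\sigma+\sigma_V/L)-\log\overline\sigma\big),
\end{align}
where $(a)$ uses operator monotonicity of the logarithm and the symmetry between columns, and $(b)$ uses its operator concavity. Lemma~\ref{lm:trace} in Appendix~\ref{app:technical}, with $A_0=\overline\sigma$ and $A_1=\sigma_V/L$, gives the second bound.
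\end{proof}

\subsection{Sparse tables}

In this subsection, $\alpha,s\in\,]0,1[$, the sequence $\mathbf X$ consists of $n$ independent Bernoulli$(\alpha)$ symbols, and $A_0,A_1$ are any operators such that
\begin{align}
\label{eq:dominate}
A_1\succeq\rho_1^B,\qquad A_0\succeq\rho_\alpha^B .
\end{align}
Let $N\eqdef ML$. For $\mathbf x$ of weight $w$, let $\Pi_{\mathbf x}$ act as $\{A_1^{\otimes w}-NA_0^{\otimes w}\succeq0\}$ on the positions where $x_t=1$, and as the identity elsewhere.

\begin{lemma}
\label{lm:test}
We have
\begin{align}
\label{eq:test}
\E\left[\tr\rho_{\mathbf X}^B(I-\Pi_{\mathbf X})+N\tr(\rho_\alpha^B)^{\otimes n}\Pi_{\mathbf X}\right]\leq\beta\eqdef N^se^{-s\alpha nF_s(A_1\|A_0)}.
\end{align}
\end{lemma}
\begin{proof}
Let $q\eqdef\tr A_1^{1-s}A_0^s$. For a sequence of weight $w$, trace out the other positions and use~\eqref{eq:dominate} to replace the two states by $A_1^{\otimes w}$ and $A_0^{\otimes w}$. By~\eqref{eq:chernoff}, the bracket is at most $N^sq^w$. The mean of $q^w$ is $(1-\alpha+\alpha q)^n\leq e^{-\alpha n(1-q)}$.
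\end{proof}

\begin{lemma}
\label{lm:code}
Let $\rho_0^E\succ0$, and let Alice transmit a uniformly chosen cell of an $M\times L$ table of independent copies of $\mathbf X$. A measurement that depends only on the table and on $(A_0,A_1)$ lets Bob find the cell with average error probability at most $4\beta$. Whether or not~\eqref{eq:dominate} holds, the table experiment with $\sigma_{\mathbf x}=\rho_{\mathbf x}^E$ satisfies
\begin{align}
\E\,\D{\widehat\sigma}{(\rho_0^E)^{\otimes n}}&\leq\frac{\alpha^2\chi_En}{2(1-\alpha)}+\Lambda,\label{eq:cost}\\
\Lambda&\leq s^{-1}L^{-s}e^{s\alpha n(G_s^E+\alpha\chi_E)},\label{eq:leak-s}\\
\Lambda&\leq L^{-1}\pr{e^{2\alpha n\chi_E}-1}.\label{eq:leak-1}
\end{align}
\end{lemma}
\begin{proof}
Bob measures with the operators $\Sigma^{-1/2}\Pi_{V_{kj}}\Sigma^{-1/2}$, where $\Sigma\eqdef\sum_{k,j}\Pi_{V_{kj}}$, completed arbitrarily on the kernel of $\Sigma$. Each wrong entry is independent of the transmitted one, whose average output is $(\rho_\alpha^B)^{\otimes n}$. Thus~\eqref{eq:hn} and Lemma~\ref{lm:test} bound the error by $4\beta$.

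Since $\overline\sigma=(\rho_\alpha^E)^{\otimes n}$, \eqref{eq:cost} follows from~\eqref{eq:split} and Lemma~\ref{lm:sparse}. The same lemma gives, also for $s=1$,
\begin{align}
\E\tr\sigma_{\mathbf X}^{1+s}\overline\sigma^{-s}=\pr{1+s\,\E\,G_s(\rho_X^E\|\rho_\alpha^E)}^n\leq e^{s\alpha n(G_s^E+\alpha\chi_E)}.
\end{align}
Substituting this in~\eqref{eq:leakage} gives~\eqref{eq:leak-s} and, since $G_1^E=\chi_E$, \eqref{eq:leak-1}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:known}}

We regard Bob's measurement as part of the channel and drop the tildes, so that $\rho_x^B$ is a PMF $Q_x$. Since $\chi_E<\infty$, we may restrict $\calH^E$ to the support of $\rho_0^E$. A non-positive bound needs no proof. Set
\begin{align}
n=T,\qquad\alpha=T^{-3/5},\qquad\mu=\alpha^2\chi_ET/2\to0 .
\end{align}
Then $\alpha T/\sqrt{T\mu}=\sqrt{2/\chi_E}$. The throughput $R\sqrt{2/\chi_E}$ is therefore achieved by any protocols that use no shared key, generate a key of length $(R+o(1))\alpha T$ with $R>0$, and have $P_e\to0$, $S\to0$, and $C\leq(1+o(1))\mu$. We take $A_1=Q_1$ and $A_0=Q_\alpha$, and note that $F_s(Q_1\|Q_\alpha)\to F_s(Q_1\|Q_0)$.

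\emph{Forward bound.} Let $D^E<R^E<R^B<D^B$, where $D^B$ may be infinite. By~\eqref{eq:monotone}, there is an $s$ with $G_s^E<R^E$ and $F_s(Q_1\|Q_0)>R^B$. Choose powers of two $M$ and $L$ with $\log L=R^E\alpha T+O(1)$ and $\log ML=R^B\alpha T+O(1)$. For each table, Alice transmits a uniform cell, Bob decodes it, and the key is its row. By Lemma~\ref{lm:code}, \eqref{eq:sum}, and~\eqref{eq:split}, the averages over the table satisfy
\begin{align}
\E P_e\leq\epsilon\eqdef e^{-c\alpha T},\qquad\E(S+C)\leq\mu'\eqdef\frac{\mu}{1-\alpha}+\epsilon=(1+o(1))\mu
\end{align}
for some $c>0$ and all large $T$. Some table thus has $(S+C)/\mu'+P_e/\sqrt\epsilon\leq1+\sqrt\epsilon$. With this table fixed, the protocol achieves $R=R^B-R^E$ without public communication. This proves~\eqref{eq:forward}.

\emph{Reverse bound.} If $\rho_0^{BE}=Q_0\otimes\rho_0^E$, expanding the logarithms gives
\begin{align}
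\D{\rho_1^{BE}}{\rho_0^{BE}}=\D{\rho_1^{BE}}{Q_1\otimes\rho_1^E}+D^B+D^E,
\end{align}
which is the equality in~\eqref{eq:reverse}. If $D^B=\infty$, the claim follows from~\eqref{eq:forward}. Otherwise we may restrict Bob's alphabet so that $Q_0\succ0$. Let $0<R<D^B$ and choose $s$ with $F_s(Q_1\|Q_0)>R$. Let $L=T$, and let $M$ be a power of two with $\log M=R\alpha T+O(1)$.

Alice transmits $\mathbf X$ and Bob observes $\mathbf Y\sim Q_\alpha^{\otimes T}$. Bob writes $\mathbf Y$ in a uniform cell $(K,J)$ of a table $W$, and fills the other cells with independent samples of $Q_\alpha^{\otimes T}$. His key is $K$. Here $\Pi_{\mathbf X}$ is the indicator of a set of sequences. Given $W$, Alice takes as her key $\widehat K$ the row of the first entry in this set, or any row if there is none. By the union bound and Lemma~\ref{lm:test}, she errs with probability at most $\beta=e^{-\Omega(\alpha T)}$.

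Write $\rho_\alpha^{BE}=\sum_yQ_\alpha(y)\ket y\bra y\otimes\sigma_y$. Whatever cell Bob chooses, the entries of $W$ are independent with law $Q_\alpha^{\otimes T}$. We thus have a table experiment with $\sigma_{\mathbf y}=\bigotimes_t\sigma_{y_t}$ and $\overline\sigma=(\rho_\alpha^E)^{\otimes T}$. The difference $\rho_\alpha^{BE}-Q_\alpha\otimes\rho_\alpha^E$ is a polynomial in $\alpha$ that vanishes at $0$, and $Q_0\otimes\rho_0^E\succ0$. Hence $\kappa\eqdef\chi_2(\rho_\alpha^{BE}\|Q_\alpha\otimes\rho_\alpha^E)=O(\alpha^2)$, and the first bound of Lemma~\ref{lm:leakage} gives
\begin{align}
\Lambda\leq\frac{(1+\kappa)^T-1}{L}=O(\alpha^2)=o(\mu).
\end{align}
By~\eqref{eq:split} and Lemma~\ref{lm:sparse},
\begin{align}
\label{eq:reverse-sum}
\D{\rho^{\mathbf EWK}}{(\rho_0^E)^{\otimes T}\otimes\rho^W\otimes\rho_\unif^K}\leq(1+o(1))\mu .
\end{align}

The model requires a uniform public message, so Bob encodes $W$ before sending it. Partition $[0,1[$ into intervals, one of length $\mathbb P(W=w)$ for each table $w$. Bob draws a uniform point in the interval of $W$ and publishes its first $b$ binary digits $W'$, which are exactly uniform. They determine $W$ unless their dyadic interval contains an endpoint of the partition in its interior. We take $b$ so large that this has probability at most $1/T$, and then $P_e=O(1/T)$. By data processing, \eqref{eq:reverse-sum} holds with $W'$ in place of $W$. By~\eqref{eq:chain}, both $C$ and $\log M-H(K|\mathbf EW')$ are at most $(1+o(1))\mu$. Finally, secrecy is defined for Alice's key, and Fano's inequality gives
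\begin{align}
S=\log M-H(\widehat K|\mathbf EW')\leq\log M-H(K|\mathbf EW')+H(K|\widehat K)\to0,
\end{align}
because $P_e\log M\to0$. This proves~\eqref{eq:reverse}.\hfill$\square$

\section{Proof of Theorem~\ref{th:unknown}}
\label{app:unknown}

Let $\calK$ be the set of isometries $U$ with $\lambda_{\min}(\rho_0^E)\geq\widetilde\lambda^E$. On $\calK$, both $\dim\calH^E$ and $\chi_E$ are at most $1/\widetilde\lambda^E$. In particular, $\calK$ is compact, as a finite disjoint union of closed sets of isometries. Let $\calK_B$ be the compact subset on which $\lambda_{\min}(\rho_0^B)\geq\widetilde\lambda^B$. We call a quantity \emph{negligible} if it is $T^{-\omega(1)}$ uniformly on $\calK$. For large $T$, set
\begin{align}
m=\lceil1/\alpha_T\rceil,\qquad\alpha=1/m,\qquad\nu=\lceil\log^2T\rceil,\qquad n=T-\nu m .
\end{align}
By~\eqref{eq:alpha}, we have $\alpha\sim\alpha_T$, $\nu=o(\alpha T)$, and $n\sim T$. Moreover, $e^{-c\nu}$ and $e^{-c\alpha n}$ are negligible for every fixed $c>0$.

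\subsection{Covert quantum tomography}

Let $\calH_0$ be the support of $\rho_{1/2}^{\widetilde A}$. Fix states $(\omega_i)_{i\in\calI}$ that span the Hermitian operators on $\calH_0$ and whose uniform average is $\rho_{1/2}^{\widetilde A}$. For instance, take $\rho_{1/2}^{\widetilde A}$ and the states $\rho_{1/2}^{\widetilde A}\pm H$, where $H$ runs over a basis of sufficiently small traceless Hermitian operators on $\calH_0$. Fix also a finite informationally complete measurement $\{\Gamma_y\}$ on $\calH^B$.

The first $\nu m$ channel uses are divided into $\nu$ windows of length $m$. In each window, fresh shared key selects a uniform position and a uniform $i\in\calI$. Alice sends $\omega_i$ in that position and $\rho_0^{\widetilde A}$ elsewhere, and Bob measures that position. He obtains $\nu$ independent samples of the PMF $p_U(i,y)\eqdef|\calI|^{-1}\tr\Gamma_y\calE(\omega_i)$. With $\widehat p$ their empirical PMF, he chooses $\widehat U\in\calK$ to minimize $\|p_{\widehat U}-\widehat p\|$. Let $\mathbf E'$ denote Eve's systems in this phase.

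\begin{lemma}
\label{lm:tomography}
Fix $s\in\,]0,1[$ and $\theta>0$, and let $h(U)\eqdef(\rho_0^B,\rho_1^B,G_s^E)$. Then $\mathbb P(\|h(\widehat U)-h(U)\|>\theta)$ is negligible, and
\begin{align}
\label{eq:tomography-cost}
\D{\rho^{\mathbf E'}}{(\rho_0^E)^{\otimes\nu m}}\leq\frac{\nu\alpha\chi_E}{4}.
\end{align}
\end{lemma}
\begin{proof}
The PMF $p_U$ determines the restriction of $\calE$ to $\calH_0$. It therefore determines $\rho_0^B$ and $\rho_1^B$ and, by uniqueness of the Stinespring dilation, the pair $(\rho_0^E,\rho_1^E)$ up to a common isometry. So $p_U=p_{U'}$ implies $h(U)=h(U')$. It follows that there is a $\tau>0$ such that, on $\calK$,
\begin{align}
\|p_U-p_{U'}\|\leq2\tau\quad\Longrightarrow\quad\|h(U)-h(U')\|\leq\theta .
\end{align}
Indeed, $p$ and $h$ are continuous on the compact set $\calK$, so counterexamples with $\tau\to0$ would have a limit point with equal $p$ and unequal $h$. Since $\|p_{\widehat U}-p_U\|\leq2\|\widehat p-p_U\|$, Hoeffding's inequality bounds the probability in the statement by $O(e^{-2\nu\tau^2})$.

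Eve's state is a product over the windows. In one window, it differs from $(\rho_0^E)^{\otimes m}$ by $\frac1{2m}\sum_{t=1}^m\Delta_t$, where $\Delta_t$ has the factor $\rho_1^E-\rho_0^E$ in position $t$ and $\rho_0^E$ elsewhere. The trace of $\Delta_t\Delta_{t'}((\rho_0^E)^{\otimes m})^{-1}$ is $\chi_E$ if $t=t'$ and $0$ otherwise. The $\chi_2$ divergence of a window is thus $\chi_E/(4m)$, and~\eqref{eq:tomography-cost} follows from $\mathbb D\leq\chi_2$.
\end{proof}

\subsection{Universal covert communication}

Fix $\eta\in\,]0,1[$. The functions $G_s^E$ and $D^E$ are continuous on $\calK$, and $F_s(\rho_1^B\|\rho_0^B)$ and $D^B$ are continuous on $\calK_B$. By~\eqref{eq:monotone} and Dini's theorem, there is an $s\in\,]0,1[$ with
\begin{align}
\label{eq:dini}
G_s^E\leq D^E+\eta\ \text{ on }\calK,\qquad F_s(\rho_1^B\|\rho_0^B)\geq D^B-\eta\ \text{ on }\calK_B .
\end{align}
By uniform continuity, there is a $\theta\in\,]0,\eta]$ such that $F_s$ changes by at most $\eta$ when two states on $\calH^B$ are replaced by non-negative operators within distance $3\theta$ of them.

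After the tomography, Bob computes $h(\widehat U)=(\widehat\rho_0,\widehat\rho_1,\widehat G)$ and sets $A_x\eqdef\widehat\rho_x+2\theta I$. He takes $L$ to be the least power of two, and then $M$ to be the greatest power of two, such that
\begin{align}
\label{eq:sizes}
\log L\geq\alpha n(\widehat G+2\eta),\qquad\log ML\leq\alpha n\pr{F_s(A_1\|A_0)-\eta}.
\end{align}
If no $M\geq1$ qualifies, he takes $M=1$, and the key is empty. Since $0\leq\widehat G\leq1/\widetilde\lambda^E$ and $F_s\leq1/s$, we always have $M,L\leq2^T$ for large $T$.

Bob publishes $(\log_2M,\log_2L)$ under a one-time pad. He also publishes a $2^T\times2^T$ table $W$ of independent uniform strings in $\{1,\dots,m\}^n$. Each string is read as a Bernoulli$(\alpha)$ codeword by marking the positions of the symbol $1$. Alice draws $S^X$ uniformly in $\{0,1\}^T$. Its first $\log_2M$ bits are her key, and they select a row of the upper left $M\times L$ subtable. She transmits the codeword in a uniform column of that row over the last $n$ channel uses, and Bob decodes as in Lemma~\ref{lm:code}. The shared key used in the two phases has length $\nu\log(m|\calI|)+2\log(T+1)=O(\log^3T)$.

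\subsection{Proof of Theorem~\ref{th:unknown}}

Let $\calG$ be the event $\|h(\widehat U)-h(U)\|\leq\theta$. Its complement has negligible probability by Lemma~\ref{lm:tomography}. Below, $T$ exceeds a threshold that depends on $\eta$ but not on $U\in\calK$.

\emph{Reliability and key length.} On $\calG$, we have $\rho_x^B+\theta I\preceq A_x\preceq\rho_x^B+3\theta I$, so~\eqref{eq:dominate} holds once $\alpha\leq\theta$. By Lemma~\ref{lm:code} and~\eqref{eq:sizes}, the error probability given $\calG$ is at most $4e^{-s\eta\alpha n}$, since an empty key causes no error. Hence $P_e$ is negligible. If $U\in\calK_B$, then on $\calG$ we have $F_s(A_1\|A_0)\geq D^B-2\eta$ and $\widehat G\leq D^E+2\eta$ by~\eqref{eq:dini}. As $D^B$ and $D^E$ are bounded on $\calK_B$, it follows that
\begin{align}
\label{eq:final-length}
\log M\geq\alpha n(D^B-D^E-7\eta)-2\log2\geq\alpha_TT(D^B-D^E-8\eta).
\end{align}

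\emph{Secrecy and covertness.} Let $\mathbf E''$ denote Eve's systems in the second phase. The padded message is uniform and independent of $(\mathbf E',\mathbf E'',W,S^X)$, so it does not contribute to~\eqref{eq:sum}. Given $Z\eqdef(M,L)$, the remaining state is a product $\rho_Z^{\mathbf E'}\otimes\rho_Z^{\mathbf E''WS^X}$. With $\pi\eqdef(\rho_0^E)^{\otimes n}\otimes\rho_\unif^{WS^X}$,
\begin{align}
S+C&\stackrel{(a)}{=}\D{\rho^{\mathbf E'}}{(\rho_0^E)^{\otimes\nu m}}+\D{\rho^{\mathbf E'\mathbf E''WS^X}}{\rho^{\mathbf E'}\otimes\pi}\nonumber\\
&\stackrel{(b)}{\leq}\frac{\nu\alpha\chi_E}4+\E_Z\,\D{\rho_Z^{\mathbf E''WS^X}}{\pi}
\stackrel{(c)}{\leq}\frac{\nu\alpha\chi_E}4+\frac{\alpha^2\chi_En}{2(1-\alpha)}+\E_Z\Lambda .\label{eq:final-sum}
\end{align}
Here $(a)$ follows from~\eqref{eq:sum} and~\eqref{eq:chain}, and $(b)$ from~\eqref{eq:tomography-cost} and joint convexity. For $(c)$, note that given $Z$ the pair $(W,S^X)$ is uniform, and Eve's state given this pair is the average over the selected row. Thus~\eqref{eq:cost} applies, with $\Lambda$ the leakage for $L$ columns.

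We claim that $\E_Z\Lambda\leq\chi_E/T$. If $\chi_E\leq1/T$, then $2\alpha n\chi_E\leq1$, and~\eqref{eq:leak-1} and~\eqref{eq:sizes} give, for every $Z$,
\begin{align}
\Lambda\leq4\alpha n\chi_E\,e^{-2\eta\alpha n}\leq\chi_E/T .
\end{align}
If $\chi_E>1/T$, it suffices to show that $\E_Z\Lambda$ is negligible. On $\calG$, we have $\log L\geq\alpha n(G_s^E+\eta)$, so~\eqref{eq:leak-s} gives $\Lambda\leq s^{-1}e^{-s\alpha n(\eta-\alpha\chi_E)}$, which is negligible. Outside $\calG$, we use $\Lambda\leq-\log\lambda_{\min}(\overline\sigma)\leq n\log(2/\widetilde\lambda^E)$. This proves the claim. Since $\nu\alpha$ and $1/T$ are both $o(\alpha^2T)$, \eqref{eq:final-sum} yields
\begin{align}
\label{eq:final-cost}
S+C\leq(1+\eta)\frac{\alpha_T^2\chi_ET}{2}\leq\frac{\alpha_T^2T}{\widetilde\lambda^E}\to0 .
\end{align}

\emph{Conclusion.} For every $\eta$ and all $T\geq T_0(\eta)$, we have shown that $P_e$, $S$, and the probability that $\calG$ fails are at most $8\eta$, and that~\eqref{eq:mu} and~\eqref{eq:length-additive} hold with $8\eta$ in place of $\epsilon_T$. Let $\eta_T\to0$ so slowly that $T\geq T_0(\eta_T)$ for all large $T$, and set $\epsilon_T=8\eta_T$. For the finitely many other $T$, Alice stays silent, the key is empty, and $\epsilon_T=1$. This proves the version with~\eqref{eq:length-additive}.

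For~\eqref{eq:length}, both parties prefix their strings and keys with $\lceil\epsilon_T\alpha_TT/\log2\rceil$ unused shared bits. These bits are uniform and independent of everything else, so $P_e$, $S$, and $C$ do not change. The consumed key is $o(\alpha_TT)$. For $U\in\calK_B$ and on $\calG$, the key length is now at least $\max(0,D^B-D^E)\alpha_TT$, which implies~\eqref{eq:length}.\hfill$\square$

\section{Technical lemma}
\label{app:technical}

The following is a weak form of the trace inequality of~\cite{Cheng2025}.

\begin{lemma}
\label{lm:trace}
For $A_0\succ0$, $A_1\succeq0$, and $0<s\leq1$,
\begin{align}
\tr A_1\big(\log(A_0+A_1)-\log A_0\big)\leq\frac1s\tr A_1^{1+s}A_0^{-s}.
\end{align}
\end{lemma}
\begin{proof}
For $u\geq0$, let $Y_u\eqdef(A_0+uI)^{-1/2}A_1^{1/2}$ and $Z_u\eqdef Y_u^\dagger Y_u=A_1^{1/2}(A_0+uI)^{-1}A_1^{1/2}$. Then
\begin{align}
A_1^{1/2}(A_0+A_1+uI)^{-1}A_1^{1/2}=Y_u^\dagger(I+Y_uY_u^\dagger)^{-1}Y_u=Z_u(I+Z_u)^{-1}.
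\end{align}
The difference of the logarithms is the integral of $(A_0+uI)^{-1}-(A_0+A_1+uI)^{-1}$ over $u\geq0$. The left side of the claim therefore equals
\begin{align}
\int_0^\infty\tr Z_u^2(I+Z_u)^{-1}du
\stackrel{(a)}{\leq}\int_0^\infty\tr Z_u^{1+s}du
\stackrel{(b)}{\leq}\int_0^\infty\tr A_1^{1+s}(A_0+uI)^{-1-s}du=\frac1s\tr A_1^{1+s}A_0^{-s},
\end{align}
where $(a)$ follows from $z/(1+z)\leq\min(1,z)\leq z^s$ and $(b)$ from~\eqref{eq:lt}.
\end{proof}

\end{document}
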